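\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\newcommand\R{\mathbb R}
\newcommand\cD{\mathcal D}
\newcommand\one{\mathbf 1}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Pressureless gas dynamics on the half-line]
{A short existence proof for the initial-boundary value problem of 1D pressureless gas dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neumann, Oberguggenberger, Sahoo and Sen constructed an explicit measure-valued solution of the pressureless gas equations on a half-line with inflow data. We give a short, self-contained proof of their theorem, including the attainment of the data and the balance of mass and momentum. Their two potentials are treated as one function on the real line. Its minimizers determine an ordered family of Lipschitz curves, and the momentum equation follows from the mass equation because ordered curves are tangent where they meet. Characteristic triangles are not needed. We also show by an example that one of the entropy inequalities stated for this solution can fail, and we determine exactly when it holds.
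\end{abstract}

\maketitle

\section{Introduction}
We consider the equations for the density $\rho$ and the velocity $u$ of a pressureless gas,
\begin{equation}\label{pgd}
\rho_t+(\rho u)_x=0,\qquad (\rho u)_t+(\rho u^2)_x=0,
\end{equation}
in the quadrant $\Omega=\{x>0,\ t>0\}$, with the data
\begin{align}
\rho(x,0)&=\rho_0(x), & u(x,0)&=u_0(x),\label{init}\\
u(0,t)&=u_b(t), & (\rho u)(0,t)&=(\rho_bu_b)(t).\label{bdry}
\end{align}
All four data are Borel functions on $[0,\infty)$. The densities $\rho_0,\rho_b$ are positive and locally bounded, the velocities $u_0,u_b$ are bounded, and $u_b>0$.

On the whole line, solutions have been obtained from variational principles \cite{ERS,HW,WHD}, from a scalar conservation law for the mass \cite{BG}, and from monotone Lagrangian maps \cite{BGSW,CSW,NS}. For a half-line that absorbs mass but has no inflow, see \cite{CHT} and the references there. Problem \eqref{pgd}--\eqref{bdry} was treated by Neumann, Oberguggenberger, Sahoo and Sen \cite{NOSS}, and Sen \cite{Sen} carried their method over to a strip. We know of no other proof of their result.

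We use the notion of solution of \cite{NOSS,WHD}. At each time, $\rho$ is the Stieltjes measure $dm$ of a nondecreasing function $m(\cdot,t)$. The pair $(m,u)$ is a \emph{generalized solution} if
\begin{equation}\label{weak}
\iint\varphi_t\,m\,dx\,dt=\iint\varphi\,u\,dm\,dt,\qquad
\iint(\psi_tu+\psi_xu^2)\,dm\,dt=0
\end{equation}
for all $\varphi,\psi\in\cD(\Omega)$. Taking $\varphi=\psi_x$, one sees that \eqref{pgd} then holds in $\cD'(\Omega)$. In turn, \eqref{weak} follows by integration by parts in $x$ if there are momentum and energy potentials $q$ and $E$ with
\begin{equation}\label{mqE}
dq=u\,dm,\qquad dE=\tfrac12u^2\,dm,\qquad m_t+q_x=0,\qquad q_t+(2E)_x=0.
\end{equation}
Indeed, it suffices to test the last two equations with $\varphi$ and $\psi_x$, respectively.

The solution of \cite{NOSS} is built from the initial and boundary potentials
\begin{align*}
F(y,x,t)&=\int_0^y[tu_0(\eta)+\eta-x]\rho_0(\eta)\,d\eta, & F(x,t)&=\min_{y\ge0}F(y,x,t),\\
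G(\tau,x,t)&=\int_0^\tau[x-u_b(\eta)(t-\eta)](\rho_bu_b)(\eta)\,d\eta, & G(x,t)&=\min_{\tau\ge0}G(\tau,x,t).
\end{align*}
The main theorem of that paper is its Theorem~3.7, completed by Theorems~4.3 and~4.4. It says that explicit functions $m,u,q,E$, defined through the minimizers, satisfy \eqref{weak} and \eqref{mqE}. They attain the initial data, and they attain the boundary data at times when $F(0,t)>G(0,t)$. The total mass is conserved, and so is the total momentum when $F(0,t)\ge G(0,t)$. We prove all of this for the same functions and under the same hypotheses.

The proof in \cite{NOSS} develops the geometry of four kinds of characteristic triangles, computes the speed of the resulting curves case by case, and introduces a further potential for the momentum equation. Several of the cases are taken from \cite{HW,WHD}. Here $F$ and $G$ are regarded as the two halves of one potential on $\R$, which merges the cases. One comparison of minimizers gives ordered Lipschitz particle paths. Their speed is then read off from the mass equation, and we never need to know whether particles that have met stay together. The existence proof uses only Fubini's theorem and the theorems of Lebesgue and Rademacher on differentiation.

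Several ingredients are known. The comparison of minimizers belongs to the method of \cite{ERS,WHD}. The identity $\nabla\min(F,G)=(-m,q)$ is \cite[Lemma~3.5]{NOSS}; it corresponds to the Hopf formula in \cite{BG}. The closest antecedent of our Section~\ref{s:ex} is the treatment of the Cauchy problem by Cavalletti, Sedjro and Westdickenberg. In particular, the observation that the velocity of a family of monotone maps is constant on their level sets is \cite[Lemma~3.7]{CSW}; see also \cite{BGSW,NS}. In \cite{CSW} this velocity is identified through Haraux's theorem on metric projections. For us the equality of the mixed derivatives of $\min(F,G)$ is enough. No result of these papers is assumed below.

One further statement of \cite{NOSS} cannot be reproved in full. Theorem~5.1 there asserts that $u(x-,t)>u(x,t)>u(x+,t)$ at every discontinuity. The first inequality can fail after a point mass has left the boundary, and so can the nesting of characteristic triangles \cite[Theorem~2.11]{NOSS}. We prove the rest of that entropy theorem and give an exact criterion in the exceptional case. Statements of \cite{CSW,NOSS} are quoted from the arXiv versions.

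Section~\ref{s:con} defines the solution, and Section~\ref{s:ex} verifies the equations. Section~\ref{s:data} deals with the data and with mass and momentum. The entropy inequalities are the subject of Section~\ref{s:ent}, and the counterexample is in Section~\ref{s:exa}.

\section{Construction of solution}\label{s:con}
Write $s^\pm=\max(\pm s,0)$. We give the label $s\in\R$ to the particle that enters $\Omega$ at the point $(x,t)=(s^+,s^-)$. Its weight and velocity are
\[
(w,v)(s)=\begin{cases}(\rho_0,u_0)(s),&s\ge0,\\ (\rho_bu_b,u_b)(-s),&s<0.\end{cases}
\]
Let $d\lambda=w\,ds$ and $V=\sup|v|$. For $x\ge0$ and $t>0$ put
\[
p(s,x,t)=s^++(t-s^-)v(s)-x,\qquad P(s,x,t)=\int_0^sp(r,x,t)\,d\lambda(r),
\]
where the integral is oriented. For $y,\tau\ge0$ we then have
\[
P(y,x,t)=F(y,x,t),\qquad P(-\tau,x,t)=G(\tau,x,t).
\]

\begin{lem}\label{l:min}
The function $P(\cdot,x,t)$ has a least minimizer $\alpha(x,t)$ and a greatest minimizer $\beta(x,t)$. Moreover:
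\begin{enumerate}
\item Every minimizer $s$ satisfies $|x-s^+|\le V(t-s^-)$.
\item $\alpha$ is lower and $\beta$ is upper semicontinuous.
\item If $x'-x>V|t'-t|$, then $\beta(x,t)\le\alpha(x',t')$.
\item At fixed $t$, both functions are nondecreasing in $x$. Both have the right limit $\beta(x,t)$ at $x\ge0$ and the left limit $\alpha(x,t)$ at $x>0$. In particular, $\alpha=\beta$ for all but countably many $x$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $l\ge-t$ be the point where the increasing function $s^++V(t-s^-)$ equals $x$. We have $p<0$ for $s<-t$ because $u_b>0$, and for $-t\le s<l$ because $v\le V$. Also $p>0$ for $s>x+Vt$. So minimizers exist and lie in $[l,x+Vt]$, which gives (1). They are thus locally bounded, and limits of minimizers are minimizers because $P$ is continuous. This gives (2).

Under the hypothesis of (3), the function
\[
s\mapsto P(s,x',t')-P(s,x,t)=\int_0^s\big[(t'-t)v-(x'-x)\big]\,d\lambda
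\]
is strictly decreasing. For $s<\beta=\beta(x,t)$ it follows that
\[
P(s,x',t')-P(\beta,x',t')>P(s,x,t)-P(\beta,x,t)\ge0,
\]
so $s$ is not a minimizer at $(x',t')$. Finally, (4) follows from (2) and (3).
\end{proof}

On the boundary, $G(\cdot,0,t)$ has the unique minimizer $t$, and $G(0,t)<0$. Hence
\begin{equation}\label{wall}
\beta(0,t)=-t\ \text{ if }F(0,t)>G(0,t),\qquad \beta(0,t)>0\ \text{ otherwise},
\end{equation}
and $\alpha(0,t)=-t$ if $F(0,t)\ge G(0,t)$.

We denote by $\langle\,\cdot\,\rangle$ the mean with respect to $\lambda$ over $[\alpha,\beta]$, when $\alpha<\beta$. For $s>-t$ we write
\[
c(s)=c(s,x,t)=\frac{x-s^+}{t-s^-}
\]
for the speed needed to go from $(s^+,s^-)$ to $(x,t)$. If $x>0$, then $c$ is strictly decreasing in $s$, and $\alpha>-t$ by Lemma~\ref{l:min}(1).

\begin{definition}\label{d:sol}
For $(x,t)\in\Omega$ let
\[
u(x,t)=\begin{cases}c(\beta)&\text{if }\alpha=\beta,\\ \langle v\rangle&\text{if }\alpha<\beta.\end{cases}
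\]
Let $u(0,t)$ be $u_b(t)$, $\langle v\rangle$ or $0$ according as $F(0,t)-G(0,t)$ is positive, zero or negative. The position of the particle $r\in\R$ at time $t>0$ is
\[
X(r,t)=\min\{x\ge0:\beta(x,t)\ge r\}.
\]
The mass, momentum and energy potentials on $\Omega$ are
\[
m=\int_0^\beta d\lambda,\qquad q=\int_0^\beta v\,d\lambda,\qquad
E=\frac12\int_0^\beta v(r)\,u(X(r,t),t)\,d\lambda(r).
\]
\end{definition}
By Lemma~\ref{l:min}, $u$ is a Borel function with $|u|\le V$. The minimum defining $X$ exists because $\beta(\cdot,t)$ is nondecreasing, right continuous and tends to $\infty$. Thus
\begin{equation}\label{inv}
X(r,t)\le x\iff r\le\beta(x,t).
\end{equation}

\begin{remark}
These are the functions of \cite[Definitions~2.16, 2.17, 3.3]{NOSS}. Let $y_*\le y^*$ and $\tau_*\le\tau^*$ be the extreme minimizers of $F$ and $G$. Then $[\alpha,\beta]$ equals $[y_*,y^*]$, $[-\tau^*,-\tau_*]$ or $[-\tau^*,y^*]$ according as $F<G$, $F>G$ or $F=G$ at $(x,t)$. This yields the six cases of the formula for $u$ given there. The upper limit used there for $m,q,E$ is a minimizer that may differ from $\beta$. This changes only the values at jumps in $x$ and affects none of the theorems below. The two families of curves used there to define $E$ are generalized inverses of $y_*$ and $\tau_*$ on $\{F\le G\}$ and $\{F\ge G\}$. At fixed $t$ they agree with $X(\eta,t)$ and $X(-\eta,t)$ for all but countably many $\eta>0$.
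\end{remark}

\begin{lem}\label{l:X}
The function $X$ is nondecreasing in $r$ and $V$-Lipschitz in $t$. For $(x,t)\in\Omega$,
\begin{equation}\label{fibre}
(\alpha,\beta]\subset\{r:X(r,t)=x\}\subset[\alpha,\beta].
\end{equation}
\end{lem}
\begin{proof}
Monotonicity and \eqref{fibre} follow from \eqref{inv} and $\beta(x-,t)=\alpha(x,t)$. If $x'>X(r,t)+V|t'-t|$, then $\beta(x',t')\ge r$ by Lemma~\ref{l:min}(3), so $X(r,t')\le x'$. Hence $X(r,t')\le X(r,t)+V|t'-t|$, and we may exchange $t$ and $t'$.
\end{proof}
In particular, $X$ is a Borel function, and $X_t$ exists almost everywhere and is bounded.

\section{Existence of generalized solution}\label{s:ex}
We first express the derivatives of the potentials through the particle paths.

\begin{lem}\label{l:der}
Let $g$ be a bounded Borel function on $\R$, and put $m_g(x,t)=\int_0^{\beta(x,t)}g\,d\lambda$. Then
\begin{align}
\int\phi\,dm_g&=\int\phi(X)\,g\,d\lambda\qquad\text{for each }t>0,\label{dx}\\
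\iint\varphi_t\,m_g\,dx\,dt&=\iint\varphi(X,t)\,X_t\,g\,d\lambda\,dt,\label{dt}
\end{align}
for all bounded Borel $\phi$ with compact support in $(0,\infty)$ and all $\varphi\in\cD(\Omega)$.
\end{lem}
\begin{proof}
By \eqref{inv},
\[
m_g(x,t)=\int\big(\one_{\{X(r,t)\le x\}}-\one_{\{r\le0\}}\big)\,g(r)\,d\lambda(r).
\]
So on $(0,\infty)$ the measure $dm_g$ is the image of $g\lambda$ under $X(\cdot,t)$, which is \eqref{dx}. For each $r$, the function $t\mapsto\int_{X(r,t)}^\infty\varphi\,dx$ is Lipschitz with compact support. Its derivative has integral zero, that is,
\[
\iint\varphi_t\,\one_{\{X(r,t)\le x\}}\,dx\,dt=\int\varphi(X,t)\,X_t\,dt.
\]
Since $\iint\varphi_t\,dx\,dt=0$, Fubini's theorem gives \eqref{dt}. It applies because $\beta$ is bounded on the support of $\varphi$.
\end{proof}

\begin{lem}\label{l:mass}
For every $t>0$ we have $dq=u\,dm$ and $2\,dE=u\,dq$. Moreover, $m_t+q_x=0$ in $\cD'(\Omega)$.
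\end{lem}
\begin{proof}
Fix $t$ and consider the labels $r$ with $x=X(r,t)>0$. If $\alpha=\beta$ at $(x,t)$, then $r$ is the minimizer, by \eqref{fibre}. If $r$ is also a Lebesgue point of $w$ and $vw$, then
\[
0=\partial_sP(r,x,t)=p(r,x,t)\,w(r),
\]
which says that $v(r)=c(r)=u(x,t)$. The labels with $\alpha<\beta$ fill countably many intervals. On each of them $X$ is constant and $u(X,t)$ is the mean of $v$. Therefore
\[
\int\phi(X)\,v\,d\lambda=\int\phi(X)\,u(X,t)\,d\lambda,
\]
and \eqref{dx} gives $dq=u\,dm$. Applied to $g=v\,u(X(\cdot,t),t)$ and to $g=v$, it also gives $2\,dE=u\,dq$.

The function $\mu(x,t)=\min_sP(s,x,t)$ is a minimum of affine functions. So it is concave, and hence locally Lipschitz in $\Omega$. Where it is differentiable, its gradient is that of the affine function $P(\beta,\cdot,\cdot)$ touching it from above. Thus $\mu_x=-m$ and $\mu_t=q$ in $\cD'(\Omega)$, and $m_t+q_x=0$.
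\end{proof}

The mass equation says that the particles at a given place move with speed $u$ on average. Since they cannot cross, each of them must do so.

\begin{lem}\label{l:speed}
We have $X_t=u(X,t)$ almost everywhere on $\{X>0\}$.
\end{lem}
\begin{proof}
Put $D=X_t-u(X,t)$. Lemma~\ref{l:mass} gives the first identity in \eqref{weak}. By Lemma~\ref{l:der} with $g=1$, this identity reads
\[
\iint\varphi(X,t)\,D\,d\lambda\,dt=0.
\]
Take $\varphi=\phi(x)\theta(t)$, with $\phi$ in a countable dense subset of $\cD(0,\infty)$. It follows that for almost every $t$ the function $D(\cdot,t)$ is defined almost everywhere and the image of $D\lambda$ under $X(\cdot,t)$ vanishes on $(0,\infty)$.

Fix such a $t$ and let $K(r)=\int_0^rD\,d\lambda$. By \eqref{inv}, $K(\beta(x,t))$ has the same value $\kappa$ for all $x>0$. Taking left limits, $K(\alpha(x,t))=\kappa$ as well.

Suppose that $\alpha<r<r'<\beta$ at some $x>0$. The function $X(r',\cdot)-X(r,\cdot)$ is nonnegative and vanishes at $t$. Hence $X_t(r,t)=X_t(r',t)$ whenever both exist. So $D$ is almost everywhere constant on $[\alpha,\beta]$, and the constant is zero because $K(\alpha)=K(\beta)$.

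Thus $K=\kappa$ on every interval $[\alpha(x,t),\beta(x,t)]$ with $x>0$, degenerate or not. By \eqref{fibre}, these intervals cover the half-line $\{X(\cdot,t)>0\}$. Almost everywhere on it, $Dw=K'=0$.
\end{proof}

\begin{theorem}\label{t:main}
The functions $m,u,q,E$ satisfy \eqref{mqE} in $\Omega$. Hence $(m,u)$ is a global generalized solution, and $(\rho,u)$ with $\rho=m_x$ solves \eqref{pgd} in $\cD'(\Omega)$.
\end{theorem}
\begin{proof}
After Lemma~\ref{l:mass}, only the last equation of \eqref{mqE} remains. Lemma~\ref{l:der} with $g=v$ and Lemma~\ref{l:speed} give
\[
\iint\varphi_t\,q\,dx\,dt=\iint(\varphi u)(X,t)\,v\,d\lambda\,dt
=\iint\varphi\,u\,dq\,dt=2\iint\varphi\,dE\,dt.\qedhere
\]
\end{proof}

\section{Verification of initial and boundary conditions}\label{s:data}
The limits of $u$ come from one identity. If $\alpha<\beta$, then $P(\alpha,x,t)=P(\beta,x,t)$ means that $\langle p\rangle=0$. For $r>-t$ this can be written as
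\begin{equation}\label{mean}
(t-r^-)\big(\langle v\rangle-c(r)\big)=\big\langle r^+-s^++(s^--r^-)v(s)\big\rangle,
\end{equation}
where the mean is taken in $s$.

\begin{lem}\label{l:lim}
\begin{enumerate}
\item If $\alpha<\beta$, then $c(\beta)<\langle v\rangle$. If in addition $x>0$ and $0\notin(\alpha,\beta)$, then $\langle v\rangle<c(\alpha)$.
\item In $\Omega$ we have $u(x-,t)=c(\alpha)$ and $u(x+,t)=c(\beta)$, and $u$ is continuous at each point where $\alpha=\beta$.
\item If $F(0,t)\le G(0,t)$, then $u(0+,t)=c(\beta)=-\beta(0,t)/t<0$.
\end{enumerate}
\end{lem}
\begin{proof}
Recall that $v(s)>0$ for $s<0$. So for $r=\beta$ the function averaged in \eqref{mean} is positive on $(\alpha,\beta)$. For $r=\alpha$ it is negative there, provided that $0\notin(\alpha,\beta)$. This proves (1). Identity \eqref{mean} also gives
\[
|u-c(\beta)|\le\frac{(1+V)(\beta-\alpha)}{t-\beta^-}\qquad\text{throughout }\Omega.
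\]
Now (2) and (3) follow from Lemma~\ref{l:min}(2),(4) and \eqref{wall}.
\end{proof}

By (3), the boundary data can be attained only when $F(0,t)>G(0,t)$.

\begin{theorem}\label{t:data}
\begin{enumerate}
\item For every $x>0$ we have $m(x,0+)=\int_0^x\rho_0$. If $x$ is a Lebesgue point of $\rho_0$ and $u_0$, then $u(x,0+)=u_0(x)$.
\item Let $F(0,t)>G(0,t)$. If $t$ is a Lebesgue point of $\rho_b$ and $u_b$, then $u(0+,t)=u_b(t)$. If $u_b$ is $C^1$ and $\rho_b$ is continuous, then $\rho(\cdot,t)$ is a continuous function for small $x>0$, and $(\rho u)(0+,t)=(\rho_bu_b)(t)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We treat both parts together. In (1), fix $x$ and put $s_0=x$, $\varepsilon=t$. In (2), fix $t$ and put $s_0=-t$, $\varepsilon=x$. Let $s_0+h$ be any minimizer at $(x,t)$. Then $h\to0$ as $\varepsilon\to0$, by Lemma~\ref{l:min}(1) in the first case and by Lemma~\ref{l:min}(4) and \eqref{wall} in the second. This already gives $m(x,0+)$.

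For small $k$, the quantity $p(s_0+k,x,t)$ equals $k+\varepsilon u_0(x+k)$ in the first case and $k\,u_b(t-k)-\varepsilon$ in the second. At a Lebesgue point, integration yields
\[
P(s_0+k,x,t)-P(s_0,x,t)=\gamma\big(\tfrac12k^2-\sigma\varepsilon k\big)+o(k^2+\varepsilon^2)
\]
as $(k,\varepsilon)\to0$, where
\[
(\gamma,\sigma)=\big(\rho_0(x),-u_0(x)\big)\qquad\text{or}\qquad
(\gamma,\sigma)=\big((\rho_bu_b^2)(t),1/u_b(t)\big),
\]
respectively. Comparing $k=h$ with $k=\sigma\varepsilon$, we get $(h-\sigma\varepsilon)^2=o(h^2+\varepsilon^2)$, and so $h/\varepsilon\to\sigma$. Now $c(s_0+h)$ equals $-h/\varepsilon$ in the first case and $\varepsilon/h$ in the second. It therefore tends to $u_0(x)$ or to $u_b(t)$. For small $\varepsilon$ the numbers $\alpha$ and $\beta$ have the same sign, so $c(\beta)\le u\le c(\alpha)$ by Lemma~\ref{l:lim}(1). Thus $u$ has the same limit.

Finally, let $u_b$ be $C^1$ and $\rho_b$ continuous. For small $x$, the equation $\partial_sP=0$ at $\beta=-\tau$ reads $x=(t-\tau)u_b(\tau)$. The right side has derivative $-u_b(t)\ne0$ at $\tau=t$. So $\tau$ is a $C^1$ function of $x$, with $\tau_x\to-1/u_b(t)$ as $x\to0$. Consequently $\rho=m_x=-(\rho_bu_b)(\tau)\,\tau_x\to\rho_b(t)$.
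\end{proof}

Together with Lemmas~\ref{l:min} and~\ref{l:lim}(2) and dominated convergence, this also shows that $m$ and $u$ are continuous in $t\ge0$ with values in $L^1_{\rm loc}$.

The particles with $-t\le r\le\beta(0,t)$ have entered by time $t$ and are located at $x=0$. We therefore extend $\rho(\cdot,t)$ to $[0,\infty)$ by giving the origin the mass $\lambda([-t,\beta(0,t)])$. This is the boundary mass of \cite[Definition~4.1]{NOSS}.

\begin{theorem}\label{t:cons}
Let $\rho_0\in L^1(0,\infty)$. For every $t>0$,
\[
\int_{[0,\infty)}\rho(dx,t)=\int_0^\infty\rho_0+\int_0^t\rho_bu_b.
\]
If $F(0,t)\ge G(0,t)$, then
\[
\int_{[0,\infty)}u\,\rho(dx,t)=\int_0^\infty\rho_0u_0+\int_0^t\rho_bu_b^2.
\]
If $F(0,t)<G(0,t)$, the total momentum exceeds $\int_0^\infty\rho_0u_0$. In particular, it exceeds the lower bound $\int_0^\infty\rho_0u_0-\int_0^t\rho_bu_b^2$ of \cite{NOSS}.
\end{theorem}
\begin{proof}
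Let $\beta_0=\beta(0,t)$. By \eqref{dx} and $dq=u\,dm$, the open half-line carries the mass $\int_{\beta_0}^\infty d\lambda$ and the momentum $\int_{\beta_0}^\infty v\,d\lambda$. The origin carries the mass $\int_{-t}^{\beta_0}d\lambda$. If $F(0,t)\ge G(0,t)$, it carries the momentum $\int_{-t}^{\beta_0}v\,d\lambda$, by \eqref{wall} and the definition of $u(0,t)$. This proves both equalities. If $F(0,t)<G(0,t)$, the origin carries no momentum, and the claim follows from $t\int_0^{\beta_0}v\,d\lambda<F(0,t)<0$.
\end{proof}

\section{Entropy condition}\label{s:ent}
By Lemma~\ref{l:min}(3), at each time there is at most one $x$ with $\alpha<0<\beta$. This is the only place where an entropy inequality can fail.

\begin{theorem}\label{t:ent}
Let $x>0$ be a point of discontinuity of $u(\cdot,t)$. Then
\[
u(x-,t)>u(x+,t)\qquad\text{and}\qquad u(x,t)>u(x+,t).
\]
If $0\notin(\alpha,\beta)$, then also $u(x-,t)>u(x,t)$. If $\alpha<0<\beta$ and $\tau=-\alpha$, this last inequality holds if and only if
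\begin{equation}\label{crit}
F(\beta,0,\tau)>G(0,\tau),
\end{equation}
and in particular whenever $F(0,\tau)>G(0,\tau)$.

For almost every $t>0$, either $u(0+,t)=u(0,t)$ or $u(0+,t)<u(0,t)$.
\end{theorem}
\begin{proof}
At a discontinuity we have $\alpha<\beta$, by Lemma~\ref{l:lim}(2). The first three inequalities follow from Lemma~\ref{l:lim}(1),(2) and the monotonicity of $c$. If $\alpha=-\tau<0<\beta$, then \eqref{mean} with $r=\alpha$ reads
\[
(t-\tau)\big(u(x-,t)-u(x,t)\big)=\langle p(\cdot,0,\tau)\rangle
=\frac{F(\beta,0,\tau)-G(0,\tau)}{\lambda([\alpha,\beta])},
\]
which gives the criterion.

At the boundary, Theorem~\ref{t:data}(2) applies to almost every $t$ with $F(0,t)>G(0,t)$. If $F(0,t)\le G(0,t)$, then $u(0+,t)=c(\beta)$ is negative. When $F(0,t)=G(0,t)$ it is also less than $\langle v\rangle$, by Lemma~\ref{l:lim}(1). In both cases it is less than $u(0,t)$.
\end{proof}

Inequality \eqref{crit} is taken for granted in the proof of \cite[Theorem~5.1]{NOSS}. We now show that it can be false.

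\section{An explicit example}\label{s:exa}
The following data produce a point mass that leaves the boundary faster than the gas entering behind it. Let $\rho_0=\rho_b=1$ and
\[
u_0(y)=\begin{cases}-2,&y<2,\\0,&y\ge2,\end{cases}\qquad
u_b(\tau)=\begin{cases}1,&\tau<6,\\ \frac18,&\tau\ge6.\end{cases}
\]
For $0<k\le\frac15$ consider the point
\[
x=\tfrac12-2k-\tfrac1{16}k^2,\qquad t=10-8k-\tfrac12k^2.
\]
Here $0<x<\frac12$, $t>8$ and $t-8x=6+8k$. The integrand of $F$ changes sign only at $y=2$, and that of $G$ only at $\tau=6+8k$, both from negative to positive. Hence
\[
F(x,t)=2-4t-2x,\qquad G(x,t)=6x-6t+18-\tfrac12k^2.
\]
Substituting $x$ and $t$ shows that these numbers are equal. Thus $\alpha=-6-8k$ and $\beta=2$. The point $x$ carries the mass $2+6+k$ and the momentum $-4+6+k/8$. Therefore
\[
u(x-,t)=\frac{x}{t-6-8k}=\frac18<\frac{2+k/8}{8+k}=u(x,t),
\]
contrary to \cite[Theorem~5.1]{NOSS}.

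As $t$ increases, $k$ decreases, so the point mass loses particles. Its characteristic triangle in the sense of \cite{NOSS} is the convex hull of $(x,t)$, $(2,0)$, $(0,0)$ and $(0,6+8k)$. For two values of $k$ these sets have interior points in common. The earlier one reaches higher on the $t$-axis, while the later one has the higher apex, so neither contains the other. Theorems~\ref{t:main}, \ref{t:data} and~\ref{t:cons} do not depend on such nesting, and they apply to these data as well.

\end{document}
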